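# Exact generalized Kodama states. The Bianchi class A Ashtekar–Klein–Gordon model with arbitrary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the quantum constraints of homogeneous gravity in Ashtekar variables coupled to a Klein–Gordon field. All nine components of the connection are retained, and every Bianchi class A type is allowed, including type IX. For any continuous nonnegative potential we prove that Chern–Simons data at one value of the scalar field extend to an exact solution at all values of the field. The solution is entire in the connection, has the same order of growth as the Kodama state, and is unique with these properties. For potentials of arbitrary sign we obtain an explicit interval of existence, and we show that global existence can fail. The proof moves the triad to a cone over $SU(3)$, on which the constraint becomes a wave equation with the scalar field as time. Lastly, in the flat model we establish the Lorentzian semiclassical limit with an error bound.

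## 1. Introduction: Beyond the isotropic reduction

In [1] Ita proposed an extension of the Kodama state [2] to a scalar field with potential $V$ in flat isotropic minisuperspace. It is a matter wavefunction times a Chern–Simons exponential in which $V$ replaces the cosmological constant. The exponent was fixed using one of three conditions obtained from the Hamiltonian constraint, and the other two were not solved. We show below that such a function, read as a state with the symmetry of the flat model, can satisfy the constraint only for constant or exponential $V$.

The closest exact results known to us are those of Alexander, Malecki and Smolin [3] and of Malecki [4]. They take the square root of the classical constraint and solve the resulting Schrödinger equation, in orderings that contain inverse powers of the connection. Their solutions cover the flat isotropic model and diagonal Bianchi I. As noted in [3], the construction breaks down where the scalar momentum vanishes. Curved models are formulated in [4] but left unsolved. The Bianchi IX state without a scalar field was studied in [5], fermions were included in [6], and the homogeneous scalar model was quantized in different variables in [7].

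Here we solve the polynomial constraint itself, in Kodama's ordering. Our main result, Theorem 1, gives existence and uniqueness for nondiagonal connections of every class A type and for every continuous potential. When $V\ge0$ the state exists on the whole field axis, across zeros of $V$ and classical turning points. No slow-roll, growth or analyticity condition is placed on $V$. Theorem 2 shows that every expanding flat Friedmann solution with nonvanishing field velocity is the semiclassical limit of an exact state.

The difficulty lies in the signature of the constraint. On real triads it is hyperbolic with the volume as time. With the scalar field as time, the volume and the anisotropies have kinetic terms of opposite sign, and the usual energy estimates fail. We therefore use complex triads $qU$, with $q>0$ and $U\in SU(3)$. There all kinetic terms have the same sign, and the determinant stays positive, so that $V\geq 0$ acts as a nonnegative squared mass.

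Complex contours for the Chern–Simons state appear in [5, 8], and changing the sign of a gravitational kinetic term by a rotation goes back to [9]. We also use the duality and iteration methods of Holmgren and Ovsyannikov [10], and the smoothed energies of Colombini, De Giorgi and Spagnolo [11].

Sections 2 and 3 reduce the constraints, and section 4 constructs the state. Section 5 treats the semiclassical orbits. For complex $3\times3$ matrices we write $A\cdot E=\sum A_{ia}E_{ia}$ and $|A|^2=\sum|A_{ia}|^2$, and $\operatorname{cof}A$ is the matrix of cofactors. The letter $C$ denotes constants that may change from line to line.

## 2. Kinematic constraints for a homogeneous connection

A class A model has invariant one-forms with $d\omega^k=-\frac12 n^{kl}\epsilon_{lij}\,\omega^i\wedge\omega^j$, where $n$ is symmetric. Type I has $n=0$ and type IX has $n$ definite. Write the self-dual connection as $-A_{ia}\omega^i$, the sign being chosen for later convenience. With $\partial=\partial/\partial A$, its magnetic field and Chern–Simons functional are

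$$
B=\operatorname{cof}A+nA=\partial Y,\qquad Y=\det A+\tfrac12\operatorname{tr}(A^TnA).\tag{1}
$$

A homogeneous scalar field does not enter the kinematic constraints. The Gauss constraint $G_a=\epsilon_{abc}A_{jb}\partial_{jc}$ generates $A\to AO$ with $O\in SO(3)$. The vector constraint is

$$
\epsilon_{ijk}B_{ka}\partial_{ja}=A_{ia}G_a+\epsilon_{ijk}(nA)_{ka}\partial_{ja}.
$$

Its last term generates $\delta A=\Omega nA$ with $\Omega$ antisymmetric. Both constraints therefore hold for any state invariant under the group

$$
\mathcal G:\quad A\to gAO,\qquad \det g=1,\quad g^Tng=n,\quad O\in SO(3).\tag{2}
$$

## 3. Reduction of the Hamiltonian constraint

Let $\kappa=8\pi G$, let $\ell^3$ be the coordinate volume, and let $\Phi$ be the scalar field. Any cosmological constant is included in $V$. The classical constraint is

$$
\frac1{2\kappa}\epsilon_{ijk}\epsilon_{abc}\,\tilde\sigma_{ia}\tilde\sigma_{jb}B_{kc}+V\det\tilde\sigma+\frac{\pi^2}2=0 .
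$$

We put $\tilde\sigma=-\kappa\hbar\ell^{-3}\partial$ and $\pi=-i\hbar\ell^{-3}\partial_\Phi$, with the triads ordered to the left. In terms of

$$
\phi=\sqrt{6\kappa}\,\Phi,\qquad v(\phi)=\frac{\kappa^2\hbar}{3\ell^3}V,
$$

the quantum constraint reads

$$
\partial_\phi^2\Psi=\hat H(\phi)\Psi,\qquad \hat H(\phi)\Psi=\tfrac13\operatorname{cof}(\partial)\cdot\big(B\Psi-v(\phi)\,\partial\Psi\big).\tag{3}
$$

The operator $\hat H$ commutes with $\mathcal G$. For constant $v\neq0$, equation (1) shows that the Kodama state $e^{Y/v}$ solves (3). The coincidence singularities of the field theory are here powers of $\ell^{-3}$. Whereas [1] asks their coefficients to vanish separately, we require the full equation (3) to hold.

We call a solution on an interval **admissible** if $\Psi$, $\Psi_\phi$ and $\Psi_{\phi\phi}$ are continuous and are entire in $A$, and if on each compact subinterval

$$
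|\Psi(A,\phi)|\le Ce^{C|A|^3}.\tag{4}
$$

This is the growth of the Kodama state.

### 3.1 Isotropic states

For $n=0$ the $\mathcal G$-invariant states are the functions $F(z,\phi)$ of $z=\det A$. They are determined by their values on isotropic connections. Cayley's identity [12] states that

$$
\det(\partial)\,z^m=m(m+1)(m+2)z^{m-1}.\tag{5}
$$

Since $z^m\operatorname{cof}A=\partial z^{m+1}/(m+1)$, equation (3) becomes

$$
F_{\phi\phi}=(z\partial_z+2)(z\partial_z+3)(1-v\partial_z)F.\tag{6}
$$

In particular,

$$
\hat He^{uz}=(1-uv)(u^2z^2+6uz+6)e^{uz}.\tag{7}
$$

The state of [1] has the form $\chi\exp(cz/v+\beta_1z^{2/3}+\beta_2z^{1/3})$, where $c\ne0$ is a constant and $\chi,\beta_1,\beta_2$ depend on $\phi$. Insert it in (6), on an interval where $v$ is smooth and $v\chi\neq0$. The terms of order $z^2$ give $(v'/v)^2=1-c$. Thus $v$ must be constant or exponential, which excludes the massive scalar field.

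For analytic data this can be repaired directly. The series $F=\sum\chi_mz^m/m!$ solves (6) exactly when

$$
\chi_{m+1}=\frac1v\Big(\chi_m-\frac{\chi_m''}{(m+2)(m+3)}\Big).\tag{8}
$$

Omitting the second derivatives gives $\chi_0e^{z/v}$. To keep them, suppose that $\chi_0$ and $1/v$ are holomorphic and bounded by $K$ on a disc of radius $r$ about $\phi$. Cauchy's inequality, with a loss of radius $r/m$ at each of $m$ steps, gives

$$
|\chi_m(\phi)|\le K^{m+1}\prod_{j=1}^m\Big(1+\frac{2m^2}{r^2j^2}\Big)\le K^{m+1}\big[e^2(1+2r^{-2})\big]^m .
$$

The series is then entire in $z$. This method needs a flat model and an analytic potential without zeros. The construction that follows needs neither.

### 3.2 The dual equation

Let $E$ be a complex matrix, representing the triad, and let $D=\partial/\partial E$. Then $\hat H(s)e^{A\cdot E}=L(s)e^{A\cdot E}$, where $L$ acts on functions of $E$ by

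$$
L(s)f=\tfrac13B(D)\cdot(f\operatorname{cof}E)-v(s)(\det E)f .\tag{9}
$$

Define $R(M)f=(EM)\cdot Df$, which generates $E\to Ee^{\tau M}$. Let $T_1,\dots,T_8$ be traceless Hermitian matrices with $\operatorname{tr}T_jT_k=\delta_{jk}$, and put

$$
\theta=\tfrac13R(1),\qquad \Delta=\sum_kR(iT_k)^2 .
$$

On each orbit $E\,SU(3)$, $\Delta$ is the Laplacian of the group. Appendix A shows that

$$
L=L_0+L_1-v\det E,\qquad L_0=\theta^2+5\theta+6+\tfrac16\Delta,\qquad L_1=\tfrac13(n\operatorname{cof}E)\cdot D .\tag{10}
$$

We will build the state from solutions of

$$
f_{ss}=L(s)f.\tag{11}
$$

## 4. Solution of the quantum constraints

Throughout this section $v$ is real and continuous. We fix a reference value $\phi_0$ and a compact interval $I$ containing it. Constants may depend on $I$, $v$ and $n$, but are uniform in $A$ and in $s,\phi\in I$.

### 4.1 Entire solutions of the dual equation

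Prescribe entire Cauchy data for (11) at $s=\phi$, and expand $f=\sum f_d$ in homogeneous polynomials. Then

$$
f_d''=L_0f_d+L_1f_{d-1}-v(\det E)f_{d-3},
$$

which is a triangular system of linear ordinary differential equations.

Let $\|f_d\|$ be the sum of the moduli of the coefficients. We have $\|L_0f_d\|\le C(d+1)^2\|f_d\|$ and $\|L_1f_{d-1}\|\le Cd\|f_{d-1}\|$. For $\varrho\ge1$ put $y_d=(d+1+\varrho^{3/2})\|f_d\|+\|f_d'\|$. Almost everywhere,

$$
|y_d'|\le C_0\big[(d+\varrho^{3/2})y_d+y_{d-1}+\varrho^{-3/2}y_{d-3}\big],
$$

with $C_0$ independent of $d$ and $\varrho$. As $s$ moves away from $\phi$, every partial sum of

$$
\sum_d\big(\varrho e^{-C_0|s-\phi|}\big)^dy_d(s)
$$

therefore grows at a logarithmic rate of at most $3C_0\varrho^{3/2}$. Since $\varrho$ is arbitrary, the series for $f$ converges locally uniformly to an entire solution.

For the data $(e^{A\cdot E},0)$ or $(0,e^{A\cdot E})$, the component of degree $d$ has norm at most $(3|A|)^d/d!$. Taking $\varrho=e^{C_0|I|}(1+|E|)$, we obtain for these data

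$$
|f|+|f_s|\le C\exp\big[C(1+|E|)^{3/2}+C|A|(1+|E|)\big].\tag{12}
$$

Write the general solution as $f(s)=\mathsf C(s,\phi)f(\phi)+\mathsf S(s,\phi)f_s(\phi)$. The identities $\partial_\phi\mathsf S=-\mathsf C$ and $\partial_\phi\mathsf C=-\mathsf SL(\phi)$ hold in each finite truncation, as for any matrix differential equation. They pass to the limit by locally uniform convergence. Hence the kernel

$$
G(E,s;A,\phi)=\mathsf S(s,\phi)e^{A\cdot E}
$$

is entire in $(E,A)$ and satisfies

$$
G_{\phi\phi}=\mathsf S\,L(\phi)e^{A\cdot E}=\hat H(\phi)G.\tag{13}
$$

The same equation holds for $G_s$. At $s=\phi$ we have

$$
G=G_{s\phi}=0,\qquad G_s=-G_\phi=e^{A\cdot E}.\tag{14}
$$

The bound (12) applies to both $f=G$ and $f=G_\phi$.

### 4.2 The estimate near the $SU(3)$ cone

The constant in front of $|E|^{3/2}$ in (12) is too large for our purpose. We now improve it near the cone. Put $v_-=\max(-v,0)$ and

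$$
\Gamma(\phi)=\Big|\int_{\phi_0}^{\phi}\sqrt{v_-(s)}\;e^{|s-\phi_0|/2}\,ds\Big|.\tag{15}
$$

Fix $0<\delta\le\frac14$. In this subsection, constants that depend on $\delta$ are written $C_\delta$. Consider a matrix

$$
E=qU_0+X,\qquad q\ge1,\quad U_0\in SU(3),\quad |X|\le2\delta q.\tag{16}
$$

It obeys $|E^{-1}|\le C/q$ and $|\det E-q^3|\le C\delta q^3$. With $f=G$ or $f=G_\phi$, define

$$
h(t,U,s)=f(Ee^{t/3}U,s),\qquad |t|\le|I|+1,\quad U\in SU(3).
$$

By (10),

$$
h_{ss}=h_{tt}+\tfrac16\Delta h+(5h_t+6h+Ph)-v(s)e^t(\det E)h.\tag{17}
$$

Here $P$ represents $L_1$. At an invertible matrix $Z$ we have $L_1=R(M)$ with $M=\frac13Z^{-1}n\operatorname{cof}Z$. The map $M\mapsto R(M)$ is complex linear, and $1,iT_1,\dots,iT_8$ span the complex matrices. So $P$ is a combination of $\partial_t$ and the $R(iT_k)$, with coefficients bounded by $Cq$.

Choose a smooth function $W$ on $I$ with $|v|+\delta\le W\le|v|+2\delta$. Using normalized Haar measure, define

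$$
\mathcal E(s)=\int_{|t|\le|s-\phi_0|+\delta}\!dt\int dU\,\Big(|h_s|^2+|h_t|^2+\tfrac16\sum_k|R(iT_k)h|^2+Wq^3e^t|h|^2\Big).
$$

Let $s$ move from $\phi$ to $\phi_0$. We differentiate $\mathcal E$, use (17), and integrate by parts. There are three kinds of terms.

(i) The ends of the $t$ interval move inward at unit speed. Since $2|h_sh_t|\le|h_s|^2+|h_t|^2$, the boundary terms are nonpositive.

(ii) The terms containing $W'$ or $5h_t+6h+Ph$ contribute at most $C_\delta q\,\mathcal E$.

(iii) The remaining integrand is at most $2e^t|Wq^3-v\det E|\,|h||h_s|$. Relative to the energy density this is at most

$$
\frac{|Wq^3-v\det E|}{\sqrt{Wq^3}}\,e^{t/2}\le\frac{2v_-+C\delta}{\sqrt W}\,q^{3/2}e^{t/2}\le\big(2\sqrt{v_-}\,e^{|s-\phi_0|/2}+C\sqrt\delta\big)q^{3/2}.
$$

In the last step we used $W\ge v_-$ and $W\ge\delta$.

The data (14) give $\mathcal E(\phi)\le Ce^{C(1+|A|)q}$. Gronwall's inequality now yields

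$$
\mathcal E(\phi_0)^{1/2}\le C_\delta\exp\big[(\Gamma(\phi)+C\sqrt\delta)q^{3/2}+C_\delta(1+|A|)q\big].\tag{18}
$$

To make this pointwise, suppose $|X|\le\delta q$. Every $E'$ in the ball $|E'-E|\le\delta q$ then satisfies (16) and has $|E'|\le3q$. Consider the pairs $(t,U)$ with $|t|\le\delta$ for which $g=e^{t/3}U$ obeys $|g^{-1}-1|\le\delta/6$. They form a set of positive measure depending only on $\delta$.

For each such $g$, the image of the ball under $E'\mapsto E'g$ contains the ball of radius $\delta q/2$ about $E$, and the Jacobian is bounded. Since $|f|^2$ is subharmonic, $|f(E)|^2$ is at most a constant times the mean of $|f(E'g)|^2$ over $E'$. The same holds for $f_s$. We integrate over these $(t,U)$ and apply (18) to each $E'$. The result is

$$
\big(|f|+|f_s|\big)(qU_0+X,\phi_0)\le C_\delta\exp\big[(\Gamma(\phi)+C\sqrt\delta)q^{3/2}+C_\delta(1+|A|)q\big]\tag{19}
$$

for $q\ge1$ and $|X|\le\delta q$. When $v\ge0$, the coefficient of $q^{3/2}$ can be made arbitrarily small, however long $I$ is.

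### 4.3 The Chern–Simons data as an integral over triads

The function $\int e^{A\cdot U}dU$ is entire and invariant under right multiplication of $A$ by $SU(3)$, hence by $SL(3,\mathbb C)$. It is therefore a power series in $\det A$. It equals $1$ at $A=0$, and it is fixed by $\det(\partial)$ because $\det U=1$. Equation (5) then gives the known formula [13]

$$
\int_{SU(3)}e^{A\cdot U}dU=\sum_{m\ge0}\frac{2(\det A)^m}{m!\,(m+1)!\,(m+2)!}.
$$

For $u>0$, introduce the probability measure

$$
d\nu=\tfrac12xy^2e^{-x-y}\,dx\,dy\,dU\quad(x,y>0),\qquad q=(uxy)^{1/3}.
$$

Its moments are $\int q^{3m}d\nu=\frac12u^m(m+1)!(m+2)!$. Moreover $x+y\ge2q^{3/2}/\sqrt u$. It follows that

$$
e^{u\det A}=\int e^{qA\cdot U}d\nu,\qquad \int e^{\gamma q^{3/2}}d\nu<\infty\quad\text{for }\gamma<\frac2{\sqrt u}.\tag{20}
$$

We must also represent the quadratic part of $Y$. Let $\psi$ be any entire function with $|\psi(A)|\le Ce^{\sigma|A|^2}$, and take $\tau>2\sigma$. Bargmann's reproducing formula [14] reads

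$$
\psi(A)=(\tau/\pi)^9\int_{\mathbb C^9}e^{\tau A\cdot\bar Z}\,\psi(Z)\,e^{-\tau|Z|^2}d^{18}Z .
$$

With $X=\tau\bar Z$, this defines a complex measure $\mu_\psi$ such that

$$
\psi(A)=\int e^{A\cdot X}d\mu_\psi(X),\qquad\int e^{c|X|^2}d|\mu_\psi|<\infty\quad\text{for some }c>0.\tag{21}
$$

Thus $\psi\,e^{u\det A}$ is the integral of $e^{A\cdot(qU+X)}$ against $d\nu\,d\mu_\psi$.

### 4.4 Determination of the state

Given two such functions $\psi_0$ and $\psi_1$, define

$$
\Psi(A,\phi)=\int G_s(qU+X,\phi_0;A,\phi)\,d\nu\,d\mu_{\psi_0}-\int G(qU+X,\phi_0;A,\phi)\,d\nu\,d\mu_{\psi_1}\tag{22}
$$

for $\phi$ in the open interval

$$
J=\{\phi:\ \Gamma(\phi)<2/\sqrt u\}.\tag{23}
$$

*Convergence.* Take $I\subset J$. Choose $\delta$ and $\gamma$ with $\max_I\Gamma+C\sqrt\delta<\gamma<2/\sqrt u$.

Where $q\ge1$ and $|X|\le\delta q$, equation (19) and Young's inequality bound the integrands by $C\exp(\gamma q^{3/2}+C|A|^3)$. This is integrable by (20).

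Everywhere else $|qU+X|\le C(1+|X|)$. There (12) bounds the integrands by $C\exp(C|X|^{3/2}+C|A|^3)$, which is integrable by (21). So (22) converges absolutely and obeys (4).

*The constraint.* The same bounds hold for $G_\phi$ and $G_{s\phi}$. By Cauchy's inequality they also hold for derivatives in $A$, and hence, by (13), for second derivatives in $\phi$. We may therefore differentiate under the integral. Equation (13) shows that $\Psi$ solves (3), and (14) gives

$$
\Psi(A,\phi_0)=\psi_0(A)\,e^{u\det A},\qquad\Psi_\phi(A,\phi_0)=\psi_1(A)\,e^{u\det A}.\tag{24}
$$

*Uniqueness.* Let an admissible solution on a compact interval have zero data at a point $\phi_1$. Apply Cauchy's inequality to (4) on polydiscs of radius $d^{1/3}$. This gives a constant $K\geq1$ for which

$$
p_d(\phi)=K^{-d}(d!)^{-2/3}\max_{|\alpha|=d}|\partial^\alpha\Psi(0,\phi)|
$$

is at most $K$ for all $d$ and $\phi$.

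Now apply $\partial^\alpha$ to (3) at $A=0$, with $|\alpha|=d$. The right side contains derivatives of orders $d$, $d+1$ and $d+3$. Their total coefficients are bounded by $C(d+2)^2$, $C(d+2)$ and $C$ respectively. Consequently

$$
p_d(\phi)\le C_1(d+3)^2\Big|\int_{\phi_1}^\phi|\phi-s|\,(p_d+p_{d+1}+p_{d+3})(s)\,ds\Big|.
$$

After $k$ iterations,

$$
p_d(\phi)\le K\big(3C_1|\phi-\phi_1|^2\big)^k\frac{(d+3k)^{2k}}{(2k)!}\le Ke^d\big(3e^3C_1|\phi-\phi_1|^2\big)^k .
$$

Letting $k\to\infty$ shows that the solution vanishes near $\phi_1$, within a distance independent of $d$ and $\phi_1$. Finitely many such steps cover the interval.

Since $\mathcal G$ maps admissible solutions to admissible solutions, uniqueness also shows that invariant data give an invariant state. We have proved the following.

**Theorem 1.** *Let $n$ be symmetric, let $v:\mathbb R\to\mathbb R$ be continuous, and let $\phi_0\in\mathbb R$ and $u>0$. Let $\psi_0,\psi_1$ be entire functions bounded by $Ce^{\sigma|A|^2}$ for some $\sigma>0$. Then:*

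1. *The Hamiltonian constraint (3) has exactly one admissible solution with data (24) on the interval $J$ of (23). It is given by (22).*
2. *If $v\ge0$, then $J=\mathbb R$.*
3. *If $\psi_0$ and $\psi_1$ are $\mathcal G$-invariant, the solution also satisfies the Gauss and vector constraints.*

### 4.5 Physical interpretation

Suppose $v(\phi_0)>0$, and choose

$$
u=1/v(\phi_0),\qquad\psi_0=\exp\big[\tfrac u2\operatorname{tr}(A^TnA)\big],\qquad\psi_1=0 .
$$

The resulting solution $\Psi_{GKod}$ is the generalized Kodama state based at $\phi_0$. At $\phi_0$ it equals the Kodama state of the local vacuum energy, and its $\phi$ derivative vanishes. If $v$ is constant on an interval containing $\phi_0$, uniqueness gives $\Psi_{GKod}=e^{Y/v}$ throughout that interval.

For $V=\frac12m^2\Phi^2$ and $\phi_0\neq0$, the state $\Psi_{GKod}$ is regular at $\Phi=0$, where $e^{Y/v(\phi)}$ has an essential singularity. It is also regular where $\det B=0$, a set excluded in [1].

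Theorem 1 does not depend on Kodama's ordering. Moving triads to the right of $B$ changes only the coefficients in $5\theta+6$, whose values play no role in the estimates.

## 5. Semiclassical orbits

In this section $n=0$ and $v$ is smooth.

### 5.1 First regime: An expanding universe

Take a flat Friedmann solution on a compact time interval, with Hubble rate $H>0$ and $\dot\Phi\ne0$. After reflecting the field if necessary, $\phi$ increases from $\phi_0$ to $\phi_1$. Put

$$
u(\phi)=\frac{\ell^3}{\kappa\hbar H^2}.
$$

The equations $3H^2=\kappa(\frac12\dot\Phi^2+V)$ and $\dot H=-\frac\kappa2\dot\Phi^2$ give

$$
uv<1,\qquad u'=u\sqrt{1-uv}.\tag{25}
$$

This is the Hamilton–Jacobi equation of [15, 3] in our variables. Set $\mathcal N=u^3/\sqrt{u'}$, so that $2\mathcal N'u'+\mathcal Nu''=6u(1-uv)\mathcal N$. By (7), the terms in $z^2$ and $z$ cancel in

$$
(\partial_\phi^2-\hat H)\,\mathcal Ne^{uz}=\beta\,e^{uz},\qquad\beta=\mathcal N''-6(1-uv)\mathcal N.\tag{26}
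$$

We remove the remainder by superposing Kodama states. If $\rho$ is a distribution with compact support in $w$, then $\int e^{wz}\rho(w,\phi)\,dw$ solves (6) whenever

$$
\rho_{\phi\phi}=(w\partial_w-1)(w\partial_w-2)\big[(1-vw)\rho\big].\tag{27}
$$

This equation is strictly hyperbolic where $w>0$ and $vw<1$. Its characteristics obey $w'=\pm w\sqrt{1-vw}$.

For $s\in[\phi_0,\phi_1]$, the rising characteristic through $(u(s),s)$ is $u$ itself. Call the falling one $\tilde u(\phi,s)$. It lies below $u$, where $1-vw\ge\min(1,1-uv)>0$. It stays away from zero because $\tilde u'\ge-C\tilde u$. Up to $\phi_1$, the regions between the two characteristics therefore lie in a fixed compact subset of the hyperbolic domain.

We use Riemann's formula for a strictly hyperbolic second-order equation in two variables with smooth coefficients [16]. It states that the solution with $\rho=0$ and $\rho_\phi=\delta(w-u(s))$ at $\phi=s$ vanishes outside the two characteristics. Between them it equals a function $r(w,\phi,s)$ that is smooth in all its arguments up to the boundary. By (26) and Duhamel's principle,

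$$
F(z,\phi)=\mathcal Ne^{uz}-\int_{\phi_0}^\phi ds\,\beta(s)\int_{\tilde u(\phi,s)}^{u(\phi)}dw\;r(w,\phi,s)\,e^{wz}\tag{28}
$$

is an exact admissible solution on $[\phi_0,\phi_1]$. Its data at $\phi_0$ are polynomials in $z$ times $e^{u(\phi_0)z}$. By uniqueness it agrees with (22) wherever both are defined.

For $\operatorname{Re}z\ge0$, one integration by parts bounds the inner integral in (28) by $C|e^{uz}|/|z|$. Changing $\hbar$ or $\ell$ with the classical solution fixed amounts to the scaling $(v,u,z)\to(cv,u/c,cz)$. This preserves (6) and $uz$, and multiplies $\mathcal N$ by a constant. We have thus obtained the following.

**Theorem 2.** *For each Friedmann solution as above, (28) solves all the constraints and satisfies*

$$
\left|\frac{F(z,\phi)}{\mathcal N(\phi)\,e^{u(\phi)z}}-1\right|\le\frac C{|u(\phi)z|}\qquad(\operatorname{Re}z\ge0,\ z\neq0,\ \phi_0\le\phi\le\phi_1).\tag{29}
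$$

*The constant $C$ is independent of $\hbar$ and $\ell$. If $v\ge0$, then $F$ has a unique admissible extension to all real $\phi$.*

A Lorentzian isotropic connection is $A=-ib\,1$ with $b$ real. It gives $z=ib^3$, which is covered by (29). There

$$
uz=\frac{iS}\hbar,\qquad S=\frac{\ell^3b^3}{\kappa H(\phi)^2}.
$$

The momenta derived from $S$ are $\tilde\sigma=a^2\,1$ and $\pi=a^3\dot\Phi$, with $a=b/H$. These are the momenta of the chosen spacetime. The exact state differs from its WKB form by a relative error of at most $C\hbar/|S|$.

### 5.2 Second regime: Approach to recollapse

We now show that the hypothesis $v\ge0$ cannot be dropped from the second part of Theorem 1. For constant $v=-\lambda^2$ with $\lambda>0$, equation (25) has the solution

$$
u^{-1/2}=\lambda\sinh\tfrac12(\phi_*-\phi).
$$

The value $\phi_*$ marks maximal expansion. For each $\phi\in[\phi_0,\phi_*)$, equation (29) shows that $F$ grows like $e^{u(\phi)z}$ as $z\to+\infty$. Since $u\to\infty$ at $\phi_*$, the bound (4) cannot hold on $[\phi_0,\phi_*]$. By uniqueness, no admissible solution with these data reaches $\phi_*$.

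Put $\eta=1/(\lambda\sqrt{u(\phi_0)})$. The true forward range of existence is $2\operatorname{arsinh}\eta$, while (23) guarantees $2\ln(1+\eta)$. The ratio tends to one as $\eta\to0$, so the constant $2$ in (23) cannot be increased.

## 6. Conclusions and open directions

We have constructed exact generalized Kodama states for a Klein–Gordon field in every Bianchi class A model. They are unique among states of Chern–Simons growth with the given data, and they exist for all field values when the potential is continuous and nonnegative. For negative potentials, existence in this class can end at a classical recollapse.

Three questions remain open. We have proved the semiclassical limit only for the flat isotropic states, and only before the first turning point of the field. We have not constructed an inner product implementing the reality conditions, so we make no claim of normalizability. Finally, our arguments use the finite number of degrees of freedom and do not establish a corresponding state in the inhomogeneous theory.

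## Appendix A: The dual operator in closed form

We derive (10) from (9). The part of $L$ containing $n$ is $\frac13n^{kl}D_{lc}\big(f\,(\operatorname{cof}E)_{kc}\big)$. Since $D_{lc}(\operatorname{cof}E)_{kc}=\epsilon_{klj}\epsilon_{ccb}E_{jb}=0$, it equals $L_1f$.

Contracting the epsilon symbols in the part that is independent of $n$ and $v$ gives the operator

$$
L_0=\tfrac16D_{ia}D_{jb}\,(E_{ia}E_{jb}-E_{ib}E_{ja}).
$$

Let $N=E\cdot D=3\theta$ and $Q=E_{ia}E_{jb}D_{ib}D_{ja}$. Moving the derivatives to the right, we find

$$
D_{ia}D_{jb}E_{ia}E_{jb}=(N+9)(N+10),\qquad D_{ia}D_{jb}E_{ib}E_{ja}=Q+12N+54 .
$$

In the second identity, each of the four single contractions gives $3N$ and each of the two double contractions gives $27$.

For the matrix units $e_{ab}$ we have $R(e_{ab})=E_{ia}D_{ib}$, and hence $\sum R(e_{ab})R(e_{ba})=Q+3N$. The completeness relation

$$
\sum_{a,b} e_{ab}\otimes e_{ba}=\tfrac13\,1\otimes1+\sum_k T_k\otimes T_k
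$$

shows that the same sum equals $\frac13N^2-\Delta$. Eliminating $Q$ gives

$$
L_0=\tfrac16\big(\tfrac23N^2+10N+36+\Delta\big)=\theta^2+5\theta+6+\tfrac16\Delta .
$$

## References

[1] E. E. Ita III, *Finite states in four dimensional quantum gravity. The isotropic minisuperspace Asktekar–Klein–Gordon model*, arXiv:gr-qc/0703056.

[2] H. Kodama, *Holomorphic wave function of the universe*, Phys. Rev. D 42 (1990) 2548.

[3] S. Alexander, J. Malecki and L. Smolin, *Quantum gravity and inflation*, Phys. Rev. D 70 (2004) 044025, arXiv:hep-th/0309045.

[4] J. Malecki, *Inflationary quantum cosmology: general framework and exact Bianchi I solution*, arXiv:gr-qc/0407114.

[5] R. Paternoga and R. Graham, *The Chern–Simons state for the non-diagonal Bianchi IX model*, arXiv:gr-qc/9802009.

[6] S. Alexander, T. Daniel, M. Howard and M. König, *An exact fermionic Chern–Simons–Kodama state in quantum gravity*, arXiv:2207.11856.

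[7] E. E. Ita III, *Instanton representation of Plebanski gravity XX*, arXiv:0806.4182.

[8] J. Magueijo, *Equivalence of the Chern–Simons state and the Hartle–Hawking and Vilenkin wave functions*, Phys. Rev. D 102 (2020) 044034.

[9] G. W. Gibbons, S. W. Hawking and M. J. Perry, *Path integrals and the indefiniteness of the gravitational action*, Nucl. Phys. B 138 (1978) 141.

[10] F. Treves, *Basic Linear Partial Differential Equations*, Academic Press, 1975.

[11] F. Colombini, E. De Giorgi and S. Spagnolo, *Sur les équations hyperboliques avec des coefficients qui ne dépendent que du temps*, Ann. Scuola Norm. Sup. Pisa 6 (1979) 511.

[12] S. Caracciolo, A. D. Sokal and A. Sportiello, *Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians*, Adv. Appl. Math. 50 (2013) 474.

[13] M. Creutz, *On invariant integration over SU(N)*, J. Math. Phys. 19 (1978) 2043.

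[14] V. Bargmann, *On a Hilbert space of analytic functions and an associated integral transform*, Comm. Pure Appl. Math. 14 (1961) 187.

[15] D. S. Salopek and J. R. Bond, *Nonlinear evolution of long-wavelength metric fluctuations in inflationary models*, Phys. Rev. D 42 (1990) 3936.

[16] R. Courant and D. Hilbert, *Methods of Mathematical Physics*, Vol. II, Interscience, 1962, Chapter V.
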